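\documentclass[11pt,a4paper,leqno]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Kb}{\overline{K}}
\DeclareMathOperator{\dist}{dist}

\parskip \smallskipamount

\begin{document}

\begin{center}
  \bfseries THE MAXIMUM AND THE LIFETIME IN A CONE OF A RANDOM WALK
  WITH HEAVY-TAILED INCREMENTS AND ZERO DRIFT
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\footnotetext{
  {\it Mathematics Subject Classification.\/} Primary 60G50; secondary
  60G40, 60G70, 60F10.

  {\it Key words and phrases.\/} exit time, cone, ordered random walks,
  regular variation, big jumps.}

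\begin{quotation}\small
  We find the asymptotics for the exit time from a convex cone, and for
  the maximum reached before that time, of a centred random walk with
  regularly varying increments and finite variance.  The walk survives
  by making a particular set of big jumps in its first few steps and
  then diffusing near a face of the cone.  We obtain a cone version of
  the formula of Foss and Zachary (2003), and the exact non-collision
  asymptotics for any number of ordered random walks and every
  non-integer tail index $\alpha>2$.
\end{quotation}

\section{Introduction}

A random walk in a cone is the usual model for several reserves or
queues watched until one of them is exhausted, and for several particles
watched until two of them collide.  The increments are often
heavy-tailed.  We ask how likely such a walk is to travel far into the
cone, or to stay there for a long time, when it has no drift.

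Our starting point is one-dimensional.  Suppose that the increments have
a negative mean and a distribution~$F$ in the class $\mathcal{S}^*$ of
strong subexponential laws.  Foss and Zachary (2003), extending Asmussen
(1998), proved that the maximum of the walk up to any stopping
time~$\sigma$ satisfies
\begin{equation}\label{eq:fz}
  \P(M_\sigma>x)\sim\E\sigma\,\overline{F}(x),\qquad x\to\infty.
\end{equation}
The walk has on average $\E\sigma$ opportunities to make one big jump,
and nothing else matters.  On the line, the exit time from the positive
half-line has a finite mean only if the walk drifts downwards.  In higher
dimensions a narrow cone has the same effect with no drift at all.
However, the jump must then compete with diffusion.  It may also carry
the walk only along the boundary, so that further jumps are useful.

Let $\R^d$ be the orthogonal sum of nonzero subspaces $E_1,\dots,E_m$.
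For $A\subseteq\{1,\dots,m\}$ let $E_A$ be the sum of the $E_j$, $j\in A$,
and write $y^j$ and $y^A$ for the projections of $y$ on $E_j$ and $E_A$.
Let $\{\xi_n\}_{n\ge1}$ be independent copies of a random vector~$\xi$
whose \emph{blocks} $\xi^1,\dots,\xi^m$ are independent.  Thus $m=d$
gives independent coordinates, while $m=1$ allows dependent ones.  Our
first standing assumption is
\begin{equation}\label{eq:zero}\tag{ZERO}
  \E\xi=0,\qquad \text{the covariance matrix of $\xi$ is the identity}.
\end{equation}
(Any nondegenerate covariance is reduced to this one by a linear map in
each block.)  The second is that, for each $j$, there are a
function~$G_j$, regularly varying with index $-\alpha_j<-2$, and an
absolutely continuous measure~$\nu_j$ on $E_j\setminus\{0\}$ such that
\begin{equation}\label{eq:rv}\tag{RV}
  \lim_{x\to\infty}\frac{\P(\xi^j\in xB)}{G_j(x)}=\nu_j(B)<\infty
\end{equation}
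for all Borel sets $B$ bounded away from $0$ with $\nu_j(\partial B)=0$.
For a scalar block this is the usual condition of balanced regular
variation.  We allow $\nu_j=0$, so that any block with
$\E|\xi^j|^{\alpha_j}<\infty$ is covered, with $G_j(x)=x^{-\alpha_j}$.

Let $K\ne\R^d$ be a nonempty open convex cone.  The third standing
assumption, which is automatic when $m=1$, is
\begin{equation}\label{eq:geo}\tag{GEO}
  \begin{gathered}
    \text{either $K$ is polyhedral, or else}\\
    \text{each $E_A$ meets $K$ or has $\Kb\cap E_A=\{0\}$}.
  \end{gathered}
\end{equation}
Under $\P_a$ let $S_n=a+\xi_1+\dots+\xi_n$, and define
\begin{displaymath}
  \tau=\min\{n\ge0:S_n\notin K\},\qquad
  M_\tau=\max_{0\le n<\tau}\dist(S_n,K^c).
\end{displaymath}
Fix $v\in K$ such that the closed unit ball about $v$ lies in $K$.  Call
$a\in K$ \emph{good} if, for each $r$, there is a $t$ with
$\P_a(S_t\in rv+K,\,\tau>t)>0$.  All points far enough from the boundary
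are good (Lemma~\ref{l:low} below).

Some facts about standard Brownian motion~$W$ are needed.  Let
$\zeta_\Gamma$ be its exit time from a nonempty open convex
cone~$\Gamma$.  There is a positive harmonic function~$u$ on $\Gamma$,
homogeneous of some degree $p(\Gamma)$, such that
\begin{equation}\label{eq:bm}
  \P_z(\zeta_\Gamma>t)\sim u(z)\,t^{-p(\Gamma)/2},
  \qquad t\to\infty,\quad z\in\Gamma.
\end{equation}
Further, given $\zeta_\Gamma>t$, the law of $W_t/\sqrt t$ converges to
that on $\Gamma$ with density proportional to $u(w)e^{-|w|^2/2}$.  See
DeBlassie (1987), Ba\~nuelos and Smits (1997) and Denisov and Wachtel
(2015).  For $\Gamma=\R^d$ we have $p(\Gamma)=0$ and $u\equiv1$.  We write
$\zeta=\zeta_K$ and $p=p(K)$.

Now put
\begin{displaymath}
  \Lambda_A=\operatorname{span}(\Kb\cap E_A),\qquad K_A=K+\Lambda_A .
\end{displaymath}
Thus $K_A$ is the largest cone which the walk can see around itself after
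big jumps in the blocks of $A$.  Let $p_A$, $u_A$ and $\zeta_A$ be its
exponent, harmonic function and Brownian exit time.  Define
\begin{displaymath}
  \alpha_A=\sum_{j\in A}\alpha_j,\qquad
  \theta=\min_A\,(\alpha_A+p_A),\qquad
  H_A(x)=x^{-p_A}\prod_{j\in A}G_j(x).
\end{displaymath}
Call $A$ \emph{optimal} if it attains the minimum, and let $H$ be the sum
of the $H_A$ over the optimal sets.  Let $\nu_A$ be the product of the
$\nu_j$, $j\in A$ (the unit mass at $0$ if $A=\emptyset$).  Call $A$
\emph{feasible} if $\nu_A(\Kb\cap E_A)>0$.

Consider first what is known when the tails are light enough.  Denisov
and Wachtel (2015, 2024) show that $\P_a(\tau>n)\sim U(a)n^{-p/2}$
if $\xi$ has a finite moment of order $p$ (slightly more than $2$ if
$p\le2$); see also Varopoulos (1999).  For \emph{ordered random walks},
where $K=\{y:y^1<\dots<y^d\}$ and the coordinates are independent and
identically distributed, we have $p=d(d-1)/2$.  Here Denisov and Wachtel
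(2010), improving Eichelsbacher and K\"onig (2008), need only $d-1$
moments when $d\ge4$.

For heavier tails, the closest work that we know is Denisov and Wachtel
(2012).  They treat ordered walks with tail index $\alpha\in(d-2,d-1)$,
$d\ge4$, and show that the top or the bottom walker makes one early big
jump.  The idea that further walkers should jump as $\alpha$ decreases is
also theirs.  We know of no proof of this, and of no corresponding
theorem for other cones.  The successors of \eqref{eq:fz}, such as Foss
\textit{et al.}\ (2005), Denisov (2021) and Foss \textit{et al.}\ (2025),
concern systems which drift towards the origin.  The results of Rhee
\textit{et al.}\ (2019) on several big jumps concern deviations on the
scale $n$, where diffusion is invisible.

Our main result, Theorem~\ref{t:main}, identifies $\theta$ as the
exponent of both $M_\tau$ and $\sqrt\tau$, and gives exact asymptotics.
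Its corollaries include the analogue of \eqref{eq:fz} in any convex cone
and the whole sequence of phases for ordered walks.  The proof rests on
Theorem~\ref{t:rep}, which says that after a bounded number of steps the
walk may be replaced by Brownian motion.  The replacement is made one
time scale after another, in the manner of Lindeberg.  As in Denisov and
Wachtel (2010, 2015), strong approximation is used on each scale.

\section{Results}

Theorem~\ref{t:main} and its three corollaries come first.
Theorem~\ref{t:rep} and five lemmas then lead to their proofs.  Three
estimates for Brownian motion are deferred to the Appendix.

\begin{thm}\label{t:main}
  Let $a\in K$.

  (i) For each $\eps>0$, both $\P_a(M_\tau>x)$ and $\P_a(\tau>x^2)$ are
  $O(x^{-\theta+\eps})$ as $x\to\infty$.  If $a$ is good and $A$ is
  feasible, both are at least $x^{-\alpha_A-p_A-\eps}$ for large $x$.  In
  particular, if $a$ is good and some optimal set is feasible, both are
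  $x^{-\theta+o(1)}$.

  (ii) Suppose that no optimal set is properly contained in another, and
  that $H_A(x)/H(x)$ has a limit $w_A$ for each optimal $A$.  Then the
  limits
  \begin{equation}\label{eq:main}
    U(a)=\lim_{n\to\infty}\frac{\P_a(\tau>n)}{H(\sqrt n)},\qquad
    \widetilde U(a)=\lim_{x\to\infty}\frac{\P_a(M_\tau>x)}{H(x)}
  \end{equation}
  exist and are finite.  They are positive if $a$ is good and $w_A>0$ for
  some feasible optimal set~$A$.
\end{thm}

\begin{rem}
  The first condition in (ii) fails only when
  $(\alpha_1,\dots,\alpha_m)$ lies on one of finitely many hyperplanes.
  The second holds if there is only one optimal set, or if the $G_j$ are
  powers.  A formula for $U(a)$ is given by \eqref{eq:UAT} and
  \eqref{eq:rate} below.

  Suppose that the $\nu_j$ have positive densities and that each
  $\Lambda_A$ equals $E_{A'}$ for some $A'\subseteq A$.  Then
  $K_{A'}=K_A$, so an optimal set has $A'=A$ and is feasible.  This covers
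  the second alternative in \eqref{eq:geo} and the Weyl chambers of types
  A, B and D.

  We do not obtain exact asymptotics when optimal sets are nested, or
  when none of them is feasible.  Infinite variance is not treated.
\end{rem}

Let $k(t,y)=\P_y(\zeta>t)$, and let $h(y)$ be the probability that $W$,
started at $y$, is at distance at least $1$ from $K^c$ at some time
before $\zeta$.  Both functions vanish outside $K$.

\begin{cor}\label{c:fz}
  Let $m=1$ and $\alpha_1<p$, and suppose that $\nu_1(K)>0$.  Then, for
  every $a\in K$, we have $\E_a\tau<\infty$ and
  \begin{displaymath}
    \P_a(M_\tau>x)\sim\E_a\tau\;G_1(x)\int h\,d\nu_1,\qquad
    \P_a(\tau>n)\sim\E_a\tau\;G_1(\sqrt n)\int k(1,\cdot)\,d\nu_1,
  \end{displaymath}
  where the integrals are finite and positive.
\end{cor}

\begin{cor}\label{c:ord}
  Let $K=\{y:y^1<\dots<y^d\}$, $d\ge2$, and let $\xi$ have independent
  identically distributed coordinates, of any mean and variance.  Suppose
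  that $G(x)=\P(|\xi^1|>x)$ is regularly varying with index $-\alpha<-2$,
  and that $\P(\xi^1>x)/G(x)$ converges.  Put
  $b=\min(d,\lceil\alpha\rceil)$.  Unless $\alpha$ is an integer smaller
  than $d$, for every $a\in K$,
  \begin{equation}\label{eq:ord}
    \P_a(\tau>n)\sim U(a)\,n^{-b(b-1)/4}\,G(\sqrt n)^{\,d-b},
    \qquad 0<U(a)<\infty.
  \end{equation}
  For the excluded $\alpha$, the two sides agree to within a factor
  $n^{o(1)}$.
\end{cor}

Thus $d-b$ of the outer walkers jump away, and only $b$ walkers separate
by diffusion, however large $d$ may be.

\begin{cor}\label{c:mom}
  Suppose only that $\E|\xi^j|^{\alpha_j}<\infty$, with $\alpha_j>2$, for
  each $j$, in place of \eqref{eq:rv}.  If $\alpha_A>p-p_A$ for every
  nonempty $A$, then $n^{p/2}\P_a(\tau>n)$ has a finite positive limit for
  every good $a$.  On the other hand, if \eqref{eq:rv} holds and
  $\alpha_A<p-p_A$ for some feasible $A$, then this quantity tends to
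  infinity for every good $a$.
\end{cor}

For a uniformly continuous function $\phi:\R^d\to[0,1]$ define
\begin{displaymath}
  k_\phi(t,y)=\E_y[\phi(W_t);\,\zeta>t],\qquad
  g_n(t)=\E_a\bigl[k_\phi(1-t/n,\,S_t/\sqrt n);\,\tau>t\bigr].
\end{displaymath}
The quantity $g_n(t)$ refers to a process which follows the walk until
time $t$ and is Brownian from then until time $n$.

\begin{thm}\label{t:rep}
  Under the conditions of Theorem~\ref{t:main}~(ii) there are $\delta>0$
  and $C<\infty$ such that, for all such $\phi$ and all integers $T\ge1$,
  \begin{displaymath}
    \limsup_{n\to\infty}
    \frac{\bigl|\E_a[\phi(S_n/\sqrt n);\,\tau>n]-g_n(T)\bigr|}{H(\sqrt n)}
    \le CT^{-\delta}.
  \end{displaymath}
\end{thm}

In the proofs, $C$ and $c$ are positive constants which may change from
line to line, and may depend on $a$ and $\eps$.  We use the standard
properties of regular variation (Bingham \textit{et al.}\ (1987)).  In
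particular, on replacing $G_j$ by an equivalent function, we may take
\begin{equation}\label{eq:kar}
  G_j(x)=\exp\Bigl(-\int_1^x\alpha_j(\rho)\,\frac{d\rho}{\rho}\Bigr),
  \qquad x\ge1,
\end{equation}
with $\alpha_j(\rho)$ bounded and tending to $\alpha_j$.  The
Fuk--Nagaev inequality (Nagaev (1979)) gives
\begin{equation}\label{eq:fn}
  \P(|S^j_t-S^j_0|>R)\le Ct\,G_j(R),\qquad R\ge t^{1/2+\eps},\quad t\ge1.
\end{equation}

The condition \eqref{eq:geo} is used through two facts.  First,
\begin{equation}\label{eq:g1}
  \dist(y,\Lambda_A)\le C\sum_{j\notin A}|y^j|,\qquad y\in K.
\end{equation}
For polyhedral $K$ this is the bound of Hoffman (1952), applied to the
linear system defining $\Kb\cap E_A$.  Otherwise it is trivial if $E_A$
meets $K$, and follows by compactness if $\Kb\cap E_A=\{0\}$.

Second, let $O_A$ be the interior of $\Kb\cap E_A$ relative to $E_A$, so
that $O_\emptyset=\{0\}$.  It contains $\nu_A$-almost all of
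$\Kb\cap E_A$.  Then
\begin{equation}\label{eq:g2}
  \text{if $y\in O_A$, then $K_A=K+E_A$, and $K$ and $K_A$ coincide near $y$.}
\end{equation}
For polyhedral $K$, this is because a defining linear form vanishes at
such a $y$ only if it vanishes on $E_A$.  Otherwise either $A=\emptyset$,
or $y\in K$ and $K_A=\R^d$.

For $R=(R_1,\dots,R_m)\in[0,\infty]^m$ and $0<r\le r'$, define
\begin{displaymath}
  A(\rho)=\{j:R_j>\rho\},\qquad
  \kappa(R;r,r')=\exp\Bigl(-\int_r^{r'}p_{A(\rho)}\,\frac{d\rho}{\rho}\Bigr).
\end{displaymath}
Since $p_A$ decreases as $A$ grows, $\kappa$ increases with $R$.
Doubling $R$ multiplies it by at most a constant.  Write
$[y]=(|y^1|,\dots,|y^m|)$.  Lemma~\ref{l:bm} in the Appendix shows in
particular that
\begin{equation}\label{eq:kk}
  k(t,y/x)\le C\kappa([y];r,x),\qquad t\ge\tfrac12,\quad 0<r\le x .
\end{equation}

Lemmas~\ref{l:lya} and \ref{l:tail} control the walk up to time $r^2$,
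with the loss of a small power of $r$.  Lemma~\ref{l:sum} controls the
Brownian motion from then until time $x^2$, with no loss in $x$.

\begin{lem}\label{l:lya}
  Let $0<\eps<1$ and, for $I\subseteq\{1,\dots,m\}$, let
  $V_I(y)=\prod_{j\notin I}(1+|y^j|)^{\alpha_j-\eps}$.  There is a $C$
  with the following property.  For each integer $L\ge2$ and all
  sufficiently large integers $r$, with $t=(L^2-1)r^2$,
  \begin{displaymath}
    \E_y\bigl[V_I(S_t/(Lr));\,\tau>t\bigr]
    \le C\,L^{\alpha_I-\theta+m\eps}\,V_I(y/r),\qquad y\in K.
  \end{displaymath}
\end{lem}

\begin{proof}
  Put $R_j=|y^j|/r$ for $j\notin I$, and $R_j=\infty$ for $j\in I$.  We
  have $V_I(S_t/(Lr))\le V_I(y/(Lr))\,V_I((S_t-y)/(Lr))$.  For the first
  factor,
  \begin{displaymath}
    V_I(y/(Lr))\le CV_I(y/r)\exp\Bigl(-\int_1^L
    \bigl(\alpha_{A(\rho)\setminus I}-m\eps\bigr)\frac{d\rho}{\rho}\Bigr).
  \end{displaymath}
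  The second factor is uniformly integrable as $r\to\infty$, by the
  independence of the blocks and Rosenthal's inequality.  Hence, by
  Lemma~\ref{l:cpl}, its expectation on $\{\tau>t\}$ differs by $o(1)$,
  uniformly in $y$, from the corresponding Brownian expectation.  By
  Lemma~\ref{l:bm} the latter is at most $C\kappa(R;1,L)$, with $C$
  independent of $L$.  The $o(1)$ term is absorbed for large $r$, since
  $\kappa(R;1,L)\ge L^{-p}$.  It remains to note that
  $\alpha_{A\setminus I}+p_A\ge\theta-\alpha_I$ for every $A$.
\end{proof}

\begin{lem}\label{l:tail}
  Let $\eps>0$.  For all integers $t\ge1$, with $r=\sqrt t$, all
  $I\subseteq\{1,\dots,m\}$ and all $R_j\ge r^{1+\eps}$,
  \begin{displaymath}
    \P_a\bigl(\tau>t,\ |S_t^j|>R_j\text{ for }j\in I\bigr)
    \le Cr^{-\theta+\eps}\prod_{j\in I}\frac{G_j(R_j)}{G_j(r^{1+\eps})}.
  \end{displaymath}
\end{lem}

\begin{proof}
  We may assume that $r$ is large.  Take $\eps'$ much smaller than
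  $\eps$, apply Lemma~\ref{l:lya} with $\eps'$, and choose $L$ so that
  $L^{\eps'}$ exceeds the constant of that lemma.  Let
  $L^N\le r<L^{N+1}$.  Cut $(0,t]$ at the times $1,L^2,\dots,L^{2N}$ into
  intervals numbered $0,\dots,N+1$.  If $|S_t^j|>R_j$, the increment of
  block~$j$ over some interval~$l_j$ exceeds $R_j/(2N+4)$ in norm.  By
  \eqref{eq:fn}, for given $l_j$ this has probability at most
  \begin{displaymath}
    \pi_j=CL^{2l_j}r^{\eps'}G_j(R_j).
  \end{displaymath}

  Fix $(l_j)_{j\in I}$ and put $I_l=\{j\in I:l_j\le l\}$.  Let $Y_l$ be
  $V_{I_l}(S_{L^{2l}}/L^l)$ multiplied by the indicator that $\tau>L^{2l}$
  and that the large increments prescribed for $j\in I_l$ have occurred.
  If $I_{l+1}=I_l$ and $l$ is large, Lemma~\ref{l:lya} gives
  \begin{displaymath}
    \E Y_{l+1}\le L^{\alpha_{I_l}-\theta+(m+1)\eps'}\,\E Y_l .
  \end{displaymath}
  For the boundedly many other $l$, and for the first and last intervals,
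  we ignore the possibility of exit during the interval.  The
  independence of the blocks then gives a factor
  $C\prod_{j:\,l_j=l+1}\pi_j$.  Since $V_I\ge1$, the probability for given
  $(l_j)$ is at most
  \begin{displaymath}
    Cr^{-\theta+(m+1)\eps'}\prod_{j\in I}(r/L^{l_j})^{\alpha_j}\pi_j
    \le Cr^{-\theta+(2m+1)\eps'}
    \prod_{j\in I}L^{(2-\alpha_j)l_j}\,r^{\alpha_j}G_j(R_j).
  \end{displaymath}
  Now sum over $(l_j)$, using $\alpha_j>2$ and
  $r^{\alpha_j}G_j(r^{1+\eps})\le C$.
\end{proof}

\begin{lem}\label{l:sum}
  Suppose that no optimal set is properly contained in another.  Then,
  for $\eps>0$ and $1\le r\le x$,
  \begin{equation}\label{eq:sum}
    \sum_{R\in\{r,2r,4r,\dots\}^m}\kappa(R;r,x)
    \prod_{j=1}^m\frac{G_j(R_j)}{G_j(r)}\le Cr^{\theta+\eps}H(x).
  \end{equation}
  When $r=1$, remove the terms such that, for some optimal $A$, we have
  $R_j\ge x/N$ for $j\in A$ and $R_j\le N$ for $j\notin A$.  The remaining
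  terms sum to at most $\eps_NH(x)$, where $\eps_N\to0$ as $N\to\infty$.
\end{lem}

\begin{proof}
  Replacing a value $R_j>x$ by $x$ does not change $\kappa$, and the sum
  of $G_j(R_j)$ over these values is at most $CG_j(x)$.  So we may
  restrict to $R_j\le x$, with $x$ added as a possible value.  Put
  $\beta(A,\rho)=p_A+\sum_{j\in A}\alpha_j(\rho)$.  By \eqref{eq:kar}, the
  term indexed by $R$ equals
  \begin{displaymath}
    \exp\Bigl(-\int_r^x\beta(A(\rho),\rho)\,\frac{d\rho}{\rho}\Bigr).
  \end{displaymath}
  The sets $A(\rho)$, $r\le\rho<x$, are nested, so at most one of them is
  optimal.  Call it $A$; if there is none, let $A$ be any optimal set.
  Let $\ell$ be the measure of $\{\rho\in[r,x):A(\rho)\ne A\}$ under
  $d\rho/\rho$.  There is a $\gamma>0$ such that
  $\beta(A',\rho)\ge\beta(A,\rho)+\gamma$ for all non-optimal $A'$ and all
  large $\rho$.  Hence the term is at most
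  \begin{displaymath}
    Ce^{-\gamma\ell}H_A(x)/H_A(r)\le Ce^{-\gamma\ell}r^{\theta+\eps}H(x).
  \end{displaymath}
  Also $R_j\ge xe^{-\ell}$ for $j\in A$, and $R_j\le re^{\ell}$ for
  $j\notin A$.  Thus only $O(i^m)$ terms have $\ell\le i$, and both
  assertions follow.
\end{proof}

We next evaluate $g_n(T)$ for fixed $T$.  Let $\psi_A^\phi$ be the
function on $O_A$ given by Lemma~\ref{l:psi} in the Appendix.  For
$s\in\{1,\dots,T\}^A$, thought of as the times of the big jumps, put
$A_t=\{j\in A:s_j\le t\}$.  Define
\begin{multline}\label{eq:UAT}
  U^\phi_{A,T}(a)=\sum_{s}
  \E_a\bigl[u_A(S_T);\ S_t\in K_{A_t}\text{ for }1\le t\le T\bigr]\\
  \times\int\psi_A^\phi(y)\,
  \I\bigl(y^{A_t}\in O_{A_t}\text{ for }1\le t\le T\bigr)\,\nu_A(dy),
\end{multline}
and let $U_T^\phi(a)=\sum_Aw_AU^\phi_{A,T}(a)$, the sum being over the
optimal sets with $w_A>0$.

\begin{lem}\label{l:eval}
  Under the conditions of Theorem~\ref{t:main}~(ii), for each $T$,
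  \begin{displaymath}
    \lim_{n\to\infty}g_n(T)/H(\sqrt n)=U_T^\phi(a)<\infty .
  \end{displaymath}
\end{lem}

\begin{proof}
  Put $x=\sqrt n$ and $R_j^*=\max_{t\le T}|\xi_t^j|$.  Constants may here
  depend on $T$.  The $R_j^*$ are independent, with
  $\P(R_j^*>R)\le CG_j(R)$.  By \eqref{eq:kk}, the integrand in $g_n(T)$
  is at most $C\kappa(R^*;1,x)$.  Round the $R_j^*$ down to powers of two,
  or up to $1$.  Lemma~\ref{l:sum} then shows that $g_n(T)=O(H(x))$.  It
  also shows that, with an error of at most $C\eps_NH(x)$, we may restrict
  the expectation to the events
  \begin{displaymath}
    \{R_j^*\ge x/N\text{ for }j\in A,\ \ R_j^*\le2N\text{ for }j\notin A\},
    \qquad A\text{ optimal}.
  \end{displaymath}
  These are disjoint for large $x$.  On the event indexed by $A$ the
  integrand is at most $C_Nx^{-p_A}$, so the case where some block has two
  steps of size at least $x/N$ contributes $o(H_A(x))$.

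  We therefore sum over the times $s_j$ of the big steps, and write these
  steps as $xy^j$, $j\in A$.  The law of $y$, divided by
  $\prod_{j\in A}G_j(x)$, converges weakly to $\nu_A$ on the set where all
  $|y^j|\ge1/N$.  The other steps are independent of $y$, and conditioning
  them to be smaller than $x/N$ has no effect in the limit.  We have
  $S_t=xy^{A_t}+z_t$, where $z_t$ is $a$ plus the sum of the other steps.

  For $\nu_A$-almost every $y$, each $y^{A_t}$ lies either outside $\Kb$
  or in $O_{A_t}$.  Hold the other steps fixed, and let $x\to\infty$ and
  $y'\to y$ in $E_A$.  In the first case $x(y')^{A_t}+z_t$ is eventually
  outside $K$.  In the second, by \eqref{eq:g2}, it is eventually in $K$
  if and only if $z_t\in K_{A_t}$.  When the walk survives,
  Lemma~\ref{l:psi} gives
  \begin{displaymath}
    x^{p_A}k_\phi(1-T/n,\,y'+z_T/x)\to u_A(z_T)\,\psi_A^\phi(y).
  \end{displaymath}
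  We may thus pass to the limit by bounded convergence, and then let
  $N\to\infty$ by monotone convergence.  Finally, $K_{A_t}$ is invariant
  under translation by $E_{A_t}$, and $u_A$ under translation by $E_A$.
  So independent steps with the original law may be inserted in place of
  the big ones, and this gives \eqref{eq:UAT}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:rep}]
  Let $\delta_0$ be as in Lemma~\ref{l:cpl}, and put
  \begin{displaymath}
    \delta_1=\min\{2\delta_0,\,\alpha_1-2,\dots,\alpha_m-2\}.
  \end{displaymath}
  Choose $\gamma\in(0,1)$ with $\gamma\theta<\delta_0$, and then $\eps$
  sufficiently small.  The main step is to show that, for large $n$,
  \begin{equation}\label{eq:step}
    |g_n(2t)-g_n(t)|\le Ct^{-\delta_1/4}H(\sqrt n),
    \qquad 1\le t\le n^{1-\gamma}.
  \end{equation}
  Put $x=\sqrt n$, $r=\sqrt t$ and $r_1=r^{1+\eps}\le x$.

  Given the walk up to time $t$, continue it to time $3t$ in two ways: by
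  Brownian motion, and by $t$ further steps followed by Brownian motion.
  Couple these as in Lemma~\ref{l:cpl}.  Outside an event~$\mathcal{B}$ of
  conditional probability at most $Ct^{-\delta_0}$, they end at the same
  point, and either both or neither remain in $K$.  By the Markov property
  at time $3t$ and \eqref{eq:kk}, the left side of \eqref{eq:step} is at
  most the sum of two terms of the form
  \begin{equation}\label{eq:err}
    C\,\E_a\bigl[\kappa([S_t+Z];r_1,x);\ \tau>t,\ \mathcal{B}\bigr],
  \end{equation}
  where $Z$ is the increment of one of the continuations.  In each case
  $Z$ is independent of the past and has independent blocks.  By
  \eqref{eq:fn} and the Gaussian tail bound, for $R\ge r_1$,
  \begin{equation}\label{eq:late}
    \P(|Z^j|>R)\le Cr^2G_j(R)\le Cr^{2-\alpha_j}\,G_j(R)/G_j(r_1).
  \end{equation}

  Let $R_j$ be the largest element of $\{r_1,2r_1,4r_1,\dots\}$ which is
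  smaller than $\max(|S_t^j|,|Z^j|)$, or $r_1$ if there is none.  Then
  $\kappa([S_t+Z];r_1,x)\le C\kappa(R;r_1,x)$.  Fix a possible value of
  $R$, and split according to the set $I'=\{j:|Z^j|>R_j\}$.  We have
  $|S_t^j|>R_j$ for every $j\notin I'$ with $R_j>r_1$, and we apply
  Lemma~\ref{l:tail} to these $j$.  If $I'$ is empty we also use the bound
  on the conditional probability of $\mathcal{B}$.  If it is not, we
  discard $\mathcal{B}$ and use \eqref{eq:late} for $j\in I'$.  In either
  case, the probability that $\tau>t$, that $\mathcal{B}$ occurs and that
  $R$ takes the given value is at most
  \begin{displaymath}
    Cr^{-\delta_1-\theta+\eps}\prod_{j=1}^m\frac{G_j(R_j)}{G_j(r_1)} .
  \end{displaymath}
  By Lemma~\ref{l:sum}, the quantity \eqref{eq:err} is therefore at most
  $Cr^{-\delta_1-\theta+\eps}r_1^{\theta+\eps}H(x)$.  This gives
  \eqref{eq:step}.

  Now let $t_*$ be the largest number of the form $2^lT$ not exceeding
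  $n^{1-\gamma}$.  Summing \eqref{eq:step} gives
  \begin{equation}\label{eq:tel}
    |g_n(t_*)-g_n(T)|\le CT^{-\delta_1/4}H(x).
  \end{equation}
  Apply Lemma~\ref{l:cpl} once more, on $[t_*,n]$.  With $\omega$ the
  modulus of continuity of $\phi$,
  \begin{displaymath}
    \bigl|\E_a[\phi(S_n/\sqrt n);\,\tau>n]-g_n(t_*)\bigr|
    \le\omega(n^{-\delta_0})\,\P_a(\tau>n)+Cn^{-\delta_0}\,\P_a(\tau>t_*).
  \end{displaymath}
  The last term is $o(H(x))$, by Lemma~\ref{l:tail} with $I=\emptyset$ and
  the choice of $\gamma$.  Taking first $\phi\equiv1$, and using
  \eqref{eq:tel} and Lemma~\ref{l:eval}, we obtain
  $\P_a(\tau>n)=O(H(x))$.  For general $\phi$ the first term is then also
  $o(H(x))$, and the theorem follows with $\delta=\delta_1/4$.
\end{proof}

Because Theorem~\ref{t:rep} has a polynomial rate, the following rough
lower bound is enough to show that the limits are positive.

\begin{lem}\label{l:low}
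  Let $A\subseteq\{1,\dots,m\}$ and $\eps>0$.  There are integers
  $r_0,L\ge2$ such that the following holds for $z\in r_0v+K_A$ and
  $t=r_0^2(L^{2l}-1)$, $l\ge1$.  With probability at least
  $t^{-p_A/2-\eps}$, the walk started at $z$ stays in $K_A$ and within
  distance $C\sqrt t$ of $z$ up to time $t$, and
  $S_t\in\sqrt t\,v+K_A$.
\end{lem}

\begin{proof}
  By \eqref{eq:bm} and the conditional limit law which follows it, $W$
  started at $v$ stays in $K_A$ for time $L^2-1$, and ends in $Lv+K_A$,
  with probability at least $cL^{-p_A}$.  Fix $L$ so that this exceeds
  $2L^{-p_A-\eps}$.  It still does so if we require the displacement to
  stay below a large enough constant $C_L$.  By Donsker's theorem, for
  $r\ge r_0$ the corresponding event on the scale $r$ has probability at
  least $L^{-p_A-\eps}$ for the walk started at $rv$.  Since
  $K_A+K_A\subseteq K_A$, the same holds from every point of $rv+K_A$.
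  Now iterate with $r=r_0,r_0L,\dots,r_0L^{l-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
  (i) The upper bound for $\tau$ is Lemma~\ref{l:tail} with $I=\emptyset$.
  Once the walk is at distance $x$ from $K^c$, it survives a further
  $cx^2$ steps with probability at least $1/2$, by Kolmogorov's
  inequality.  This gives the upper bound for $M_\tau$.

  For the lower bound, let $Y$ be a compact subset of $O_A$ which is a
  product of balls bounded away from the origins of the $E_j$, $j\in A$,
  and has $\nu_A(Y)>0$.  (Take $Y=\{0\}$ if $A=\emptyset$.)  Since $a$ is
  good, the walk reaches, with positive probability and at a fixed time, a
  bounded set lying as deep in $K$ as we please.  At the next step,
  require that $\xi^A\in x^{1+\eps}Y$ and that the other blocks be
  bounded.  This has probability at least $x^{-\alpha_A-C\eps}$.  Then
  apply Lemma~\ref{l:low} with $x^2<t\le Cx^2$.  The displacement is
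  $o(x^{1+\eps})$, so by \eqref{eq:g2} the walk remains in $K$, and it
  ends at distance greater than $x$ from $K^c$.  As $\eps$ is arbitrary,
  the lower bounds follow.

  (ii) By Theorem~\ref{t:rep} and Lemma~\ref{l:eval}, there is a finite
  limit
  \begin{equation}\label{eq:rate}
    U^\phi(a)=\lim_{n\to\infty}
    \frac{\E_a[\phi(S_n/\sqrt n);\,\tau>n]}{H(\sqrt n)},
    \quad\text{and}\quad |U^\phi(a)-U_T^\phi(a)|\le CT^{-\delta}.
  \end{equation}
  Taking $\phi\equiv1$ gives $U(a)$.

  Suppose that $a$ is good, that $A$ is feasible and optimal with
  $w_A>0$, and that $\phi>0$ on $K$.  Then
  $\int_{O_A}\psi_A^\phi\,d\nu_A>0$.  Take $\eps<\delta$ in
  Lemma~\ref{l:low}, and choose $t_0$ such that
  $\P_a(S_{t_0}\in r_0v+K,\,\tau>t_0)>0$.  In \eqref{eq:UAT} keep only the
  term with all $s_j=t_0+1$.  Survival probabilities increase when the
  starting point is moved by an element of the cone, so \eqref{eq:bm}
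  gives $u_A\ge ct^{p_A/2}$ on $\sqrt t\,v+K_A$.  Lemma~\ref{l:low}
  therefore gives $U_T^\phi(a)\ge cT^{-\eps}$ along a sequence
  $T\to\infty$.  By \eqref{eq:rate} this is impossible if $U^\phi(a)=0$.
  Hence $U^\phi(a)>0$.

  It remains to treat $M_\tau$.  The set $K^c$ is invariant under
  translation by $-K$, and $\{y:\dist(y,K^c)\ge1\}$ under translation by
  $K$.  So the region between them satisfies a uniform exterior cone
  condition, and the time taken to leave it has a uniformly exponential
  tail.  It follows in the usual way that $h$ is uniformly continuous and,
  by Donsker's theorem, that $\P_{xy}(M_\tau>x)\to h(y)$ uniformly in
  $y\in K$.

  Fix $\eta\in(0,1)$.  By monotonicity it is enough to consider
  $x=\sqrt{n/\eta}$ with $n$ an integer.  Let $J(x)$ be the probability
  that $\dist(S_t,K^c)>x$ for some $t$ with $n\le t<\tau$.  The Markov
  property and \eqref{eq:rate}, with $\phi_\eta(y)=h(\sqrt\eta\,y)$, give
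  \begin{equation}\label{eq:ceta}
    J(x)/H(x)\to c_\eta=\eta^{-\theta/2}\,U^{\phi_\eta}(a).
  \end{equation}
  Suppose that the distance exceeds $x$ at a time earlier than both $n$
  and $\tau$.  With probability at least $1-C\eta^{1/3}$ the walk then
  moves by less than $\eta^{1/3}x$ up to time $n$, after which it is very
  likely to exceed the level $x$ again.  Hence, for large $x$,
  \begin{displaymath}
    (1-\eps_\eta)\,\P_a(M_\tau>x)\le J(x)\le\P_a(M_\tau>x),
  \end{displaymath}
  where $\eps_\eta\to0$ as $\eta\to0$.  Thus $\widetilde U(a)$ exists, is
  finite, and equals $\lim_{\eta\to0}c_\eta$.  It is at least $c_\eta$,
  which is positive under the stated conditions.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:fz}]
  The only optimal set is $A=\{1\}$, with $K_A=\R^d$, $u_A\equiv1$ and
  $\psi_A^\phi=k_\phi(1,\cdot)$.  Since $\theta=\alpha_1>2$,
  Theorem~\ref{t:main}~(i) gives $\E_a\tau<\infty$.  The formula
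  \eqref{eq:UAT} becomes
  \begin{displaymath}
    U_T^\phi(a)=\sum_{s=1}^T\P_a(\tau>s-1)\int k_\phi(1,\cdot)\,d\nu_1,
  \end{displaymath}
  and the result for $\tau$ follows from \eqref{eq:rate}.  By scaling, the
  constant in \eqref{eq:ceta} is
  $c_\eta=\E_a\tau\int k_h(\eta,\cdot)\,d\nu_1$.  Since $h$ is continuous
  and is superharmonic in $K$, the integrand increases to $h$ as
  $\eta\downarrow0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:ord}]
  Centring and scaling the coordinates does not affect $\tau$, and changes
  $G$ asymptotically by a constant factor.  Let $A'$ be the union of the
  longest initial and final segments of $\{1,\dots,d\}$ contained in $A$.
  Then $\Lambda_A=E_{A'}$, and $K_A$ requires only the ordering of the
  other $i=d-|A'|$ coordinates.  Its harmonic function is their
  Vandermonde determinant, so $p_A=i(i-1)/2$.  Hence
  \begin{displaymath}
    \theta=\min_{0\le i\le d}\bigl\{i(i-1)/2+(d-i)\alpha\bigr\}.
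  \end{displaymath}
  Passing from $i$ to $i+1$ changes this expression by $i-\alpha$.  So the
  minimum is at $i=b$, and only there unless $\alpha$ is an integer
  smaller than $d$.  Outside that case all the optimal sets have $d-b$
  elements and the same $H_A$.  In all cases the top $d-b$ coordinates, or
  the bottom $d-b$, form a feasible optimal set.  Every $a\in K$ is good,
  since the coordinates have unbounded support, so that one step can make
  all the gaps large.  Now apply Theorem~\ref{t:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:mom}]
  In the first case take $G_j(x)=x^{-\alpha_j}$ and $\nu_j=0$.  The only
  optimal set is $\emptyset$, which is feasible, and
  Theorem~\ref{t:main}~(ii) applies.  The second assertion is contained in
  Theorem~\ref{t:main}~(i).
\end{proof}

\appendix

\section*{Appendix}

This appendix contains the three Brownian estimates used above.  Write
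$W_t^*=\max_{s\le t}|W_s-W_0|$, and fix $q>p$.

\begin{lem}\label{l:bm}
  For every $A$, and all $z\in K_A$ and $t>0$,
  \begin{equation}\label{eq:one}
    \E_z\bigl[(1+W_t^*/\sqrt t)^q;\,\zeta_A>t\bigr]
    \le C\min\bigl(1,\dist(z,\Lambda_A)/\sqrt t\bigr)^{p_A}.
  \end{equation}
  Further, for $y\in K$ and $0<r\le x$,
  \begin{equation}\label{eq:multi}
    \E_y\bigl[(1+W_{x^2}^*/x)^q;\,\zeta>x^2\bigr]\le C\kappa([y];r,x).
  \end{equation}
\end{lem}

\begin{proof}
  The cone $K_A$ is invariant under translation by $\Lambda_A$.  So for
  \eqref{eq:one} we may take $t=1$ and $\dist(z,\Lambda_A)=|z|\le1$.  Since
  $|z|v-z\in K$, comparison with the starting point $|z|v$ and
  \eqref{eq:bm} give $\P_z(\zeta_A>s)\le C(|z|/\sqrt s)^{p_A}$.  The
  oscillation of $W$ over $[4^{-l-1},4^{-l}]$ is independent of survival
  up to time $4^{-l-1}$.  Its $L^q$ norm on $\{\zeta_A>1\}$ is therefore
  at most $C2^{-l}(2^l|z|)^{p_A/q}$.  Sum over $l\ge0$, using $q>p_A$.

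  For \eqref{eq:multi}, let $r=\rho_0<\dots<\rho_l=x$ consist of $r$, $x$
  and the values $|y^j|$ which lie between them.  Put
  $A_i=\{j:|y^j|>\rho_i\}$ and $X_i=1+W^*_{\rho_i^2}/\rho_i$.  On
  $\{\zeta>\rho_i^2\}$, by \eqref{eq:g1}, the position at time $\rho_i^2$
  is within $C\rho_iX_i$ of $\Lambda_{A_i}$.  Put
  $w=X_i\rho_i/\rho_{i+1}$.  Given the path up to that time, the
  expectation of $X_{i+1}^q\I(\zeta>\rho_{i+1}^2)$ is at most
  \begin{displaymath}
    C(1+w)^q\min(1,w)^{p_{A_i}}\le CX_i^q\,(\rho_i/\rho_{i+1})^{p_{A_i}}.
  \end{displaymath}
  This follows from \eqref{eq:one} if $\rho_{i+1}\ge2\rho_i$, and is
  trivial otherwise.  Iterating at most $m+1$ times gives the result.
\end{proof}

\begin{lem}\label{l:psi}
  There is a finite function $\psi_A^\phi$ on $O_A$ such that, for
  $y\in O_A$ and $z\in K_A$,
  \begin{displaymath}
    \lambda^{-p_A}k_\phi(t,y'+\lambda z)\to u_A(z)\,\psi_A^\phi(y)
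  \end{displaymath}
  as $\lambda\downarrow0$, $t\to1$ and $y'\to y$ in $E_A$.  It is positive
  if $\phi>0$ on $K$.
\end{lem}

\begin{proof}
  By \eqref{eq:g2}, $K$ and $K_A$ coincide in a ball of some radius $2b$
  about $y$.  Fix a small $s>0$.  In the limit considered, the Markov
  property shows that $k_\phi(t,y'+\lambda z)$ differs from
  \begin{displaymath}
    \E_{\lambda z}\bigl[k_\phi(t-s,\,y'+W_s);\,\zeta_A>s\bigr]
  \end{displaymath}
  by at most $\P_{\lambda z}(\zeta_A>s,\,W_s^*>b)$.  By \eqref{eq:one}
  this is at most $C(\lambda|z|)^{p_A}s^{(q-p_A)/2}b^{-q}$.  By
  \eqref{eq:bm}, the conditional limit law and the continuity of $k_\phi$,
  the displayed expression, divided by $\lambda^{p_A}u_A(z)$, converges to
  a limit which does not depend on $z$.  Letting $s\to0$, we see that
  $k_\phi(t,y'+\lambda z)/(\lambda^{p_A}u_A(z))$ also converges, to a
  finite limit which does not depend on $z$.

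  For positivity, fix $s$ so small that, given $\zeta_A>s$, the event
  $\{W_s^*\le b\}$ has probability at least $3/4$ for all small $\lambda$.
  With conditional probability at least $3/4$, $W_s$ also lies in a fixed
  compact subset of $K_A$.  When both occur, the motion from
  $y'+\lambda z$ survives in $K$ and arrives in a fixed compact subset of
  $K$, on which $k_\phi(t-s,\cdot)$ is bounded away from zero.
\end{proof}

\begin{lem}\label{l:cpl}
  There is a $\delta_0>0$ such that, for all integers $t\ge1$ and all
  $y\in K$, the walk and a Brownian motion, both started at $y$, can be
  coupled so that the following hold outside an event of probability at
  most $Ct^{-\delta_0}$.

  (i) $|S_t-W_t|\le t^{1/2-\delta_0}$, and $\tau>t$ if and only if
  $\zeta>t$.

  (ii) If the walk is continued by a Brownian motion after time $t$, the
  two processes coincide at time $2t$, and either both or neither have
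  left $K$ by then.
\end{lem}

\begin{proof}
  The vector $\xi$ has a finite moment of order greater than $2$.  By
  strong approximation (G\"otze and Zaitsev (2009); see also Denisov and
  Wachtel (2015)), there are $\delta'>0$ and a coupling such that
  \begin{displaymath}
    \P\Bigl(\sup_{s\le t}|S_{\lfloor s\rfloor}-W_s|>t^{1/2-\delta'}\Bigr)
    \le Ct^{-\delta'}.
  \end{displaymath}
  After time $t$ use the reflection coupling.  Except with probability
  $O(t^{-\delta'/2})$, the two paths meet before time $2t$, and before
  their distance exceeds $t^{1/2-\delta'/2}$.

  Put $D(w)=\sup\{\lambda:w-\lambda v\in K\}$.  This function has
  Lipschitz constant at most $1$, and $K=\{D>0\}$.  So, by scaling, it is
  enough to show that, for every $y$ and for $0<\Delta<1/2$,
  \begin{equation}\label{eq:anti}
    \P_y\Bigl(\bigl|\min_{s\le1}D(W_s)\bigr|\le\Delta\Bigr)\le C\Delta^{1/3}.
  \end{equation}
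  Let $\sigma$ be the first time at which $D(W_s)\le\Delta$.  If
  $\sigma\le1-\Delta$, the event requires $W$ to stay for a further time
  $\Delta$ in a half-space whose boundary is within $C\Delta$ of
  $W_\sigma$.  This has probability at most $C\sqrt\Delta$.  If
  $\sigma>1-\Delta$, then either the oscillation of $W$ on $[1-\Delta,1]$
  exceeds $\Delta^{1/3}$, or $|D(W_1)|\le2\Delta^{1/3}$.  The first has
  probability at most $C\Delta^{1/3}$.  So does the second, because the
  identity $D(w+\lambda v)=D(w)+\lambda$ shows that $D(W_1)$ has a bounded
  density.  This proves \eqref{eq:anti}.
\end{proof}

\end{document}
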